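\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtP}{{\mathfrak P}}
\newcommand{\gtQ}{{\mathfrak Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\core}{\operatorname{core}}
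\newcommand{\coker}{\operatorname{coker}}
\newcommand{\x}{{\tt x}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sps}{\rightsquigarrow}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Flatness and openness]{Flatness and openness for\\ semialgebraic maps and real closed rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homomorphism of real closed rings is flat if and only if it satisfies going-down universally, and that going-down alone suffices over a ring of continuous semialgebraic functions. As a consequence, a semialgebraic map defined on a locally compact set is open if and only if it is flat, whatever the dimension of its fibers. We also classify the flat maps between arbitrary semialgebraic sets, for the rings of both bounded and unbounded functions. The main tool is a Nullstellensatz for matrices. It yields in addition the flatness of open maps for rings of continuous functions, and a syzygy theorem whose bound is independent of the dimension.
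\end{abstract}

\maketitle

\section{Introduction}

Much of algebraic geometry consists of translating properties of a map into properties of a ring homomorphism. Flatness is the standard example of an algebraic property that has no exact geometric translation. A flat homomorphism satisfies going-down and a flat morphism of finite presentation is open, but converse statements such as \cite[15.2.3]{ega} require finiteness and reducedness hypotheses. The purpose of this article is to show that in real geometry the translation is exact.

A subset of $\R^m$ is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. By a \emph{semialgebraic map} or \emph{function} we always mean a continuous one with semialgebraic graph. Let $\Ss(M)$ be the ring of semialgebraic functions on a semialgebraic set $M$, let $\Ss^*(M)$ be the subring of bounded ones, and let $\Ss^\diamond(M)$ stand for either of them. A semialgebraic map $\pi:M\to N$ induces the homomorphism
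$$
\varphi^\diamond_\pi:\Ss^\diamond(N)\to\Ss^\diamond(M),\ f\mapsto f\circ\pi.
$$
These rings are \emph{real closed} in the sense of Schwartz \cite{s3}, and so is the ring $\Cc(X)$ of continuous real functions on a topological space $X$. Real closed rings are the coordinate rings of abstract semialgebraic geometry.

Several parts of the dictionary between $\pi$ and $\varphi^\diamond_\pi$ are known. Fernando and Gamboa \cite{fg} studied the spectral maps of open and of closed semialgebraic maps. Baro, Fernando and Gamboa proved that the spectral map detects branched coverings \cite{bfg1} and that, for compact sets, finiteness of $\varphi_\pi$ means local injectivity of $\pi$ \cite{bfg2}. Openness was investigated by Schwartz \cite{s1,s2}, who related it to flatness for maps with finite fibers (see the account in \cite[\S1]{bfg1}, and Example \ref{e:finite} for the role of properness in that statement). For continuous functions, Mulero \cite{mu} proved that a map between manifolds is open, closed and finite-to-one exactly when the induced homomorphism is integral and flat. We know of no earlier flatness criterion for these rings that allows fibers of positive dimension.

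A homomorphism $\varphi:A\to B$ satisfies \emph{going-down} if for all prime ideals $\gtq$ of $B$ and $\gtp'\subset\varphi^{-1}(\gtq)$ of $A$ there is a prime ideal $\gtq'\subset\gtq$ with $\varphi^{-1}(\gtq')=\gtp'$. Our first main result has no finiteness hypothesis.

\begin{thm}[Flat homomorphisms of real closed rings]\label{main}
Let $\varphi:A\to B$ be a homomorphism of real closed rings. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is flat.
\item[(ii)] $A[\x_1,\ldots,\x_n]\to B[\x_1,\ldots,\x_n]$ satisfies going-down for every $n\geq0$.
\end{itemize}
If $A=\Ss^\diamond(N)$ for a semialgebraic set $N$, they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] $\varphi$ satisfies going-down.
\item[(iv)] $\Ann_B(\varphi(f))=\Ann_A(f)B$ for every $f\in A$.
\end{itemize}
\end{thm}

Thus flatness of $\varphi_\pi^\diamond$ is a topological property of the spectral map of $\pi$. For a general real closed ring $A$, condition (iii) is strictly weaker than flatness (Example \ref{e:gd}).

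Our second main result says which maps $\pi:M\to N$ are flat. We call $\pi$ \emph{locally proper} if each point of $M$ has a neighborhood $K$ such that $\pi|_K:K\to N$ is proper. This holds if $M$ is locally compact, and also if $\pi$ is proper. We call $\pi$ \emph{nearly open} if $\pi(U)\subset\Int_N(\cl_N(\pi(U)))$ for each open set $U\subset M$.

Up to semialgebraic homeomorphism, $M\subset\R^m$ and $N$ are bounded. We identify $M$ with the graph of $\pi$ and let $\ol M$ be its closure in $N\times\R^m$. The projection $\ol\pi:\ol M\to N$ is a proper extension of $\pi$.

A point of $N$ is a \emph{tip} if it is isolated, or if it is the endpoint of a neighborhood homeomorphic to $[0,1)$. The germ at $0^+$ of a semialgebraic path $c$ in $N$ is \emph{thin} in the following two cases:
\begin{itemize}
\item it is constant and its value is a tip;
\item it is not constant and, near $c(t)$ for small $t>0$, the set $N$ is either a topological curve or a topological surface with $c(t)$ on its boundary.
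\end{itemize}

\begin{thm}[Flat semialgebraic maps]\label{geom}
Let $\pi:M\to N$ be a semialgebraic map between arbitrary semialgebraic sets.
\begin{itemize}
\item[(i)] If $\pi$ is locally proper, then $\varphi_\pi$ is flat if and only if $\pi$ is open.
\item[(ii)] In general, $\varphi_\pi$ is flat if and only if $\pi$ is nearly open and $\ol\pi\circ\gamma$ is thin for each semialgebraic path $\gamma:[0,1]\to\ol M$ with $\gamma^{-1}(M)=\{0\}$.
\item[(iii)] $\varphi^*_\pi$ is flat if and only if $\pi$ is open and it is proper over the complement of the finite set of tips of $N$.
\end{itemize}
In particular, suppose that $N$ is a manifold without boundary of dimension $\geq2$, or that it has local dimension $\geq3$ everywhere. Then $\varphi_\pi$ is flat if and only if $\pi$ is open and locally proper, and $\varphi_\pi^*$ is flat if and only if $\pi$ is open and proper.
\end{thm}

The method also works outside the semialgebraic category.

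\begin{thm}[Continuous functions]\label{cont}
Let $\pi:X\to Y$ be a continuous map of Hausdorff spaces, with $X$ locally compact and $\sigma$-compact. If $\pi$ is open, then $\Cc(Y)\to\Cc(X)$ is flat. The converse holds if $Y$ is metrizable.
\end{thm}

Finally, we bound the possible failure of flatness. Neither the dimension nor the singularities play any role.

\begin{thm}[Syzygies]\label{syz}
Let $A$ be a real closed ring.
\begin{itemize}
\item[(i)] Every $A$-module has flat dimension $\leq2$, and every reduced $A$-algebra has flat dimension $\leq1$.
\item[(ii)] If $A=\Ss(N)$ with $N$ locally compact, then every finitely presented $A$-module has projective dimension $\leq3$. If $\dim(N)\geq1$, the bounds $2$ and $3$ are attained.
\end{itemize}
\end{thm}

For $\Cc(X)$ with $X$ compact, the bound $2$ goes back to the flatness results of Wodzicki on $C^*$-algebras \cite{w}.

\medskip
\noindent{\bf Strategy and sources of the method.}
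To prove flatness one has to produce enough solutions in $A$ of a linear equation. A Nullstellensatz for matrices (Lemma \ref{null}) shows that `enough' can be tested in the residue fields. It uses fractional powers of a matrix much as $p$-power roots are used for perfect rings \cite[\S11]{bs}. The values of the solutions are computed by the refinement procedure of Glaeser \cite{gl,bmp}, which Fefferman and Koll\'ar \cite{fk} applied to continuous solutions of linear equations. The heart of the proof is to show that going-down controls each refinement step. Sections \ref{s2} and \ref{s3} contain the tools, Sections \ref{s4} to \ref{s6} the proofs, and the Appendix some examples.

\section{Linear algebra over real closed rings}\label{s2}

A set or a map is \emph{$\Q$-semialgebraic} if it is semialgebraic and can be defined with rational coefficients. We write $Z(F)$ for the extension of a semialgebraic set $Z$ to a real closed field $F$, and we use Tarski's transfer principle freely. Each closed semialgebraic subset $C$ of a semialgebraic set $Y$ is the zero set $Z(f)$ of some $f\in\Ss^*(Y)$. By the semialgebraic Tietze theorem \cite[Thm.3]{dk}, the restriction $\Ss^\diamond(Y)\to\Ss^\diamond(C)$ is surjective. Both facts hold over the real algebraic numbers, hence also for $\Q$-semialgebraic data.

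\subsection{Preliminaries on real closed rings}
A ring $A$ is \emph{real closed} if the $\Q$-semialgebraic functions $F:\R^s\to\R$ act as operations $A^s\to A$, compatibly with composition, coordinate projections and the ring structure \cite[\S2]{t}. For a prime ideal $\gtp$, let $k(\gtp)$ be the fraction field of $A/\gtp$ and let $f(\gtp)\in k(\gtp)$ be the class of $f\in A$. We need only the following standard facts \cite{s3,t}:
\begin{itemize}
\item $A$ is reduced and each field $k(\gtp)$ is real closed;
\item $F(c)(\gtp)=F(c(\gtp))$ for each $F$ as above and each $c\in A^s$.
\end{itemize}
So identities can be checked in the residue fields. In particular, homomorphisms between real closed rings commute with the operations.

For a $\Q$-semialgebraic set $Y\subset\R^s$ we write $c\in Y(A)$ if $c(\gtp)\in Y(k(\gtp))$ for all $\gtp$. If $Y$ is closed, Tietze's theorem allows us to evaluate at such a tuple $c$ any $\Q$-semialgebraic function on $Y$. For instance, if $v$ is a matrix over $A$ and $\veps>0$ is rational, then $(vv^t)^\veps$ is a well-defined matrix over $A$. It has the same image as $v$ over each $k(\gtp)$.

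\begin{lem}\label{convex}
Let $\varphi:A\to B$ be a homomorphism of real closed rings.
\begin{itemize}
\item[(i)] If $\gtp'\subset\gtp$ are primes of $A$ and $f(\gtp')\geq0$, then $f(\gtp)\geq0$. The primes containing $\gtp'$ form a chain.
\item[(ii)] If $\gtq'\subset\gtq$ are primes of $B$, each prime $\gtp_1$ between $\varphi^{-1}(\gtq')$ and $\varphi^{-1}(\gtq)$ is the contraction of a prime between $\gtq'$ and $\gtq$.
\end{itemize}
Consequently, it suffices to check going-down when the smaller prime of $A$ is minimal.
\end{lem}
\begin{proof}
(i) The inequality $f(\gtp')\geq0$ means that $f-|f|\in\gtp'$, and this persists in $\gtp$. Suppose that $\gtp_1,\gtp_2\supset\gtp'$, $f_1\in\gtp_1\setminus\gtp_2$ and $f_2\in\gtp_2\setminus\gtp_1$. We may assume $|f_1|\leq|f_2|$ at $\gtp'$. The same holds at $\gtp_2$, which is a contradiction.

(ii) The radical $\gtq_1$ of $\gtq'+\gtp_1B$ is contained in $\gtq$, and it is prime by (i). Suppose that $\varphi(f)\in\gtq_1$ for some $f\notin\gtp_1$. Then $|f|^k\leq be$ at $\gtq'$ for some $k\geq1$ and some non-negative $b\in B$ and $e\in\gtp_1$. By (i) we have $e^{1/2}<|f|^k$ at $\varphi^{-1}(\gtq')$. Hence $1\leq be^{1/2}$ at $\gtq'$, and therefore at $\gtq$. This is impossible because $\varphi(e)\in\gtq$.
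\end{proof}

\begin{lem}\label{stage}
Let $Z\subset\R^s$ be $\Q$-semialgebraic and let $c\in Z(A)$. There exist $c'\in A^{s'}$ and a closed $\Q$-semialgebraic set $Y\subset\R^{s+s'}$ such that $(c,c')\in Y(A)$ and $Y\subset Z\times\R^{s'}$.
\end{lem}
\begin{proof}
Each homomorphism from $A$ to a real closed field $F$ factors through some $k(\gtp)$, so it sends $c$ into $Z(F)$. Thus the axioms of real closed fields, together with all polynomial equations with integer coefficients satisfied by elements of $A$, imply `$c\in Z$'. By the compactness theorem finitely many of these equations suffice. Let $c'$ list the other elements that occur in them and let $Y$ be their zero set.
\end{proof}

\subsection{A Nullstellensatz for matrices}
We denote the standard inner product by $\ip{\cdot,\cdot}$.

\begin{lem}[Nullstellensatz]\label{null}
Let $B$ be a real closed ring, $v$ an $n\times r$ matrix over $B$ and $g\in B^n$. Suppose that $g(\gtq)\in\im v(\gtq)$ for each prime $\gtq$. Then $g\in(vv^t)^\veps B^n$ for each small enough rational $\veps>0$.
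\end{lem}
\begin{proof}
It suffices to find one such $\veps$. Apply Lemma \ref{stage} to the set of real pairs $(v,g)$ with $g\in\im v$. This reduces us to the case in which $v$ and $g$ are $\Q$-semialgebraic maps on a closed set $Y$, with $g(y)\in\im v(y)$ for all $y\in Y$. Put $P:=vv^t$. We need a $\Q$-semialgebraic map $h$ on $Y$ with $g=P^\veps h$.

On the product of $Y$ with the unit sphere, $\ip{P\xi,\xi}=0$ implies $\ip{g,\xi}=0$. By \L ojasiewicz's inequality \cite[2.6.6]{bcr} there are a rational $\veps\in(0,1)$ and a locally bounded function $b$ on $Y$ such that
$$
|\ip{g,\xi}|\leq b\,\ip{P\xi,\xi}^{2\veps}\quad\text{whenever }\|\xi\|=1.
$$
Let $h(y)$ be the unique vector of $\im P(y)$ with $P(y)^\veps h(y)=g(y)$. Its graph is $\Q$-semialgebraic. For $\delta>0$ the map $h_\delta:=(P+\delta I)^{-\veps}g$ is continuous. If $\xi$ is a unit eigenvector of $P(y)$ with eigenvalue $\lambda>0$, then at $y$
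$$
|\ip{h-h_\delta,\xi}|\leq b\lambda^{2\veps}\big(\lambda^{-\veps}-(\lambda+\delta)^{-\veps}\big)\leq b\big((\lambda+\delta)^\veps-\lambda^\veps\big)\leq b\delta^\veps.
$$
For $\lambda=0$ the left-hand side vanishes. So $h_\delta\to h$ locally uniformly as $\delta\to0$, and $h$ is continuous, as required.
\end{proof}

For $a\in A^n$ put $\Rel(a):=\{u\in A^n:\ip{a,u}=0\}$. By the equational criterion, $\varphi:A\to B$ is flat if and only if, for all $n$ and all $a\in A^n$, each $g\in B^n$ with $\ip{\varphi(a),g}=0$ lies in the submodule $\Rel(a)B$ generated by $\varphi(\Rel(a))$.

\begin{prop}[Pointwise criterion]\label{point}
Let $\varphi:A\to B$ be a homomorphism of real closed rings, $a\in A^n$ and $g\in B^n$. Suppose that for each prime $\gtq$ of $B$ there is a matrix $v$ with columns in $\Rel(a)$ such that $g(\gtq)\in\im\varphi(v)(\gtq)$. Then $g\in\Rel(a)B$.
\end{prop}
\begin{proof}
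For fixed $v$, the condition on $\gtq$ is expressed by minors, so it defines a constructible subset of $\Spec(B)$. By compactness of the constructible topology finitely many matrices suffice. Placing them side by side, we get one matrix $v$ that works for all $\gtq$. By Lemma \ref{null}, $g\in\varphi((vv^t)^\veps)B^n$ for some $\veps$. The columns of $(vv^t)^\veps$ belong to $\Rel(a)$, as one sees in each residue field.
\end{proof}

\subsection{Linear families}
A \emph{linear family} over a semialgebraic set $Y$ is a semialgebraic set $E\subset Y\times\R^n$ whose fibers $E_y$ are linear subspaces. It is \emph{closed} if it is closed in $Y\times\R^n$. Its \emph{refinements} are defined as follows: $E^0:=E$, and $E^{k+1}_y$ is the linear span of the fiber at $y$ of the closure of $E^k$. They are linear families, and they are $\Q$-semialgebraic if $E$ is.

The next two lemmas are known in various forms \cite{gl,bmp,fk}. We include proofs because $Y$ need not be locally compact.

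\begin{lem}[Glaeser]\label{glaeser}
The family $E^{2n+1}$ is closed.
\end{lem}
\begin{proof}
By compactness of Grassmannians, $\dim(E^k_z)\leq\dim(E^{k+1}_y)$ for all $z$ near $y$. We prove by induction on $j$: \emph{if $\dim(E^{2j+1}_y)\leq j$, then $E^k_y=E^{2j+1}_y$ for all $k\geq2j+1$}. The case $j=n$ gives the lemma.

If $j=0$, then $E$ is zero near $y$, and so are its refinements. Let $j\geq1$. For $z$ near $y$ we have $\dim(E_z^{2j})\leq j$. Hence $E_z^{2j}=E_z^{2j-1}$: this is clear if $\dim(E_z^{2j-1})=j$, and otherwise it follows from the induction hypothesis. Refinement is a local operation, so all later refinements coincide near $y$.
\end{proof}

Let $E$ be closed, let $\Pi(y)$ be the orthogonal projection onto $E_y^\perp$, and put $Y_r:=\{y\in Y:\rk\Pi(y)\leq r\}$. Again by compactness of Grassmannians, $Y_r$ is closed in $Y$ and $\Pi$ is continuous on $Y_r\setminus Y_{r-1}$.

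\begin{lem}[Extension of sections]\label{extend}
Let $E$ be a closed linear family over $Y$.
\begin{itemize}
\item[(i)] If $f\in\Ss^*(Y)$ vanishes on $Y_{r-1}$, there is a matrix $v$ over $\Ss^*(Y)$ with $v=f\Pi$ on $Y_r$ and $\im v(y)\subset E_y^\perp$ for all $y\in Y$.
\item[(ii)] There is a matrix $v$ over $\Ss^*(Y)$ with $\im v(y)=E_y^\perp$ for all $y\in Y$. It can be chosen $\Q$-semialgebraic if $E$ is.
\end{itemize}
\end{lem}
\begin{proof}
(i) The matrix $f\Pi$ is continuous on $Y_r$. It suffices to extend a bounded semialgebraic map $s:Y_j\to\R^n$ with $s(y)\in E_y^\perp$ to a map of the same kind on $Y_{j+1}$. Take a bounded Tietze extension $s'$ to $Y_{j+1}$. Then $\Pi s'$ extends $s$ and is continuous outside $Y_j$. For $y_0\in Y_j$ we have
$$
\|\Pi(y)s'(y)-s(y_0)\|\leq\|s'(y)-s(y_0)\|+\|w(y)\|,
$$
where $w(y)$ is the orthogonal projection of $s(y_0)$ onto $E_y$. The vectors $w(y)$ are bounded. Each of their limit values $w$ as $y\to y_0$ lies in $E_{y_0}$, so $\|w\|^2=\ip{w,s(y_0)}=0$. Thus $\Pi s'$ is continuous at $y_0$.

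(ii) For each $r$ apply (i) to a function with zero set $Y_{r-1}$, and place the resulting matrices side by side. All choices can be made $\Q$-semialgebraic if $E$ is.
\end{proof}

\section{Spectra of rings of semialgebraic functions}\label{s3}

Let $N$ be a bounded semialgebraic set and let $\wt N$ be the associated constructible subset of the real spectrum of the polynomial ring. A point $\alpha\in\wt N$ has a real closed field $k(\alpha)$ and a canonical point $y(\alpha)\in N(k(\alpha))$. Its \emph{dimension} is the least dimension of a semialgebraic set $T$ with $\alpha\in\wt T$. If $\alpha$ lies in the closure of $\beta$, we write $\beta\sps\alpha$ and say that $\beta$ is a \emph{generization} of $\alpha$ and $\alpha$ a \emph{specialization} of $\beta$.

We use the following facts from \cite[Ch.7]{bcr}. The tilde operation commutes with Boolean operations, closures, images and preimages, and $\wt N$ is compact in the constructible topology. A point lies in the closure of $\wt T$ if and only if it has a generization in $\wt T$. The specializations of a point form a chain. A proper generization of a point has larger dimension than that point.

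\subsection{Geometric prime ideals}
Put $A:=\Ss^\diamond(N)$ and let $I(C)\subset A$ be the ideal of functions vanishing on $C\subset N$. For $\alpha\in\wt N$, let $\gtp_\alpha$ be the kernel of $f\mapsto f(\alpha):=f(y(\alpha))$. We call these primes \emph{geometric}. The field $k(\gtp_\alpha)$ is real closed and contains $\R$ and the coordinates of $y(\alpha)$, so it equals $k(\alpha)$. As closed semialgebraic sets are zero sets, $\gtp_\beta\subset\gtp_\alpha$ if and only if $\beta\sps\alpha$.

For any prime $\gtp$, the values $y(\gtp)$ of the coordinate functions define a point $\core(\gtp)$ of the real spectrum of the polynomial ring. By Lemma \ref{convex}(i), $\gtp'\subset\gtp$ implies $\core(\gtp')\sps\core(\gtp)$. Part (iii) below is essentially Fernando's substitution lemma \cite[Lem.1(i)]{fe}.

\begin{lem}\label{primes}
Let $\gtp$ be a prime ideal of $A$.
\begin{itemize}
\item[(i)] There is $\alpha\in\wt N$ such that, for each closed semialgebraic subset $C$ of $N$, one has $\alpha\in\wt C$ if and only if $I(C)\subset\gtp$. The ideal $\gtp_\alpha$ is the largest geometric prime contained in $\gtp$. In particular, minimal primes are geometric.
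\item[(ii)] The maximal ideals of $\Ss(N)$ are geometric. If $N$ is locally compact, all prime ideals of $\Ss(N)$ are geometric.
\item[(iii)] If $\alpha:=\core(\gtp)$ belongs to $\wt N$, then $\gtp=\gtp_\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For closed $C,D$ we have $I(C\cup D)=I(C)\cap I(D)$ and, by Tietze's theorem, $I(C\cap D)=I(C)+I(D)$. So the sets $\wt C\setminus\wt D$ with $I(C)\subset\gtp$ and $I(D)\not\subset\gtp$ form a family stable under finite intersections, and none of them is empty. Let $\alpha$ be a common point. It has the first stated property. The second follows because any $\gtp_\beta$ is the union of the ideals $I(C)$ with $C$ closed and $\beta\in\wt C$.

(ii) The zero sets of the members of a proper ideal of $\Ss(N)$ have the finite intersection property, so that ideal is contained in some $\gtp_\alpha$. If $N$ is locally compact and $f\in\gtp$, then $I(Z(f))\subset\gtp$ by \cite[2.6.6]{bcr}. Hence $f\in\gtp_\alpha$ for the point $\alpha$ of (i).

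(iii) Let $f\in A$. By the finiteness theorem \cite[2.7.2]{bcr}, the closure $\Gamma$ of its graph has the form $\bigcup_i\bigcap_j\{F_{ij}\geq0\}$ for finitely many polynomials $F_{ij}$. Then $\prod_i\sum_j(|F_{ij}|-F_{ij})(y,f)=0$ in $A$, so $(y(\gtp),f(\gtp))\in\Gamma(k(\gtp))$. Over $N$ the set $\Gamma$ coincides with the graph of $f$. Thus $f(\gtp)=f(y(\gtp))$, as required.
\end{proof}

\subsection{Thin points}
A point $\alpha\in\wt N$ is \emph{thin} if it has at most one proper generization in $\wt N$. By the triangulation theorem \cite[9.2.1]{bcr} we may regard $N$ as a union of open simplices of a finite complex, which we call the \emph{simplices of $N$}. Given $\alpha$, we may choose the triangulation so that $\alpha\in\wt\sigma$ for a simplex $\sigma$ with $\dim(\sigma)=\dim(\alpha)$. We call a simplex $\sigma$ of $N$ \emph{free} if it is a proper face of no simplex of $N$, or of exactly one and that one has dimension $\dim(\sigma)+1$.

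\begin{lem}\label{thin}
Let $\sigma$ be a simplex of $N$ and let $\alpha\in\wt\sigma$.
\begin{itemize}
\item[(i)] The following are equivalent: {\rm(a)} $\alpha$ is thin; {\rm(b)} $\alpha$ has at most one generization in $\wt N$ of dimension $\dim(\alpha)+1$; {\rm(c)} $\sigma$ is free and $\dim(\sigma)=\dim(\alpha)$.
\item[(ii)] Let $\alpha'\in\wt N$ be a proper generization of $\alpha$. If every minimal prime contained in $\gtp_\alpha$ is contained in $\gtp_{\alpha'}$, then $\alpha$ is thin.
\item[(iii)] Let $S$ be a bounded semialgebraic set and let $\eta\notin\wt S$ lie in the closure of $\wt S$. Then $\eta$ has a generization in $\wt S$ of dimension $\dim(\eta)+1$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that $\dim(\sigma)=\dim(\alpha)=e$, and let $\tau$ be any open $(e+1)$-simplex with face $\sigma$. We claim: \emph{$\alpha$ has exactly one generization in $\wt\tau$}. There is one because $\sigma\subset\cl(\tau)$. Choose affine coordinates $(s,t)\in\R^e\times\R$ with $\sigma\subset\{t=0\}$ and $\tau\subset\{t>0\}$. A generization $\beta\in\wt\tau$ projects to a generization of $\alpha$ in $\wt{\R^e}$, which equals $\alpha$ by dimension. At $\beta$ the coordinate $t$ is positive and smaller than every positive element of $k(\alpha)$. This determines $\beta$ and proves the claim.

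Note also that an open simplex of dimension $\geq e+2$ with face $\sigma$ contains two disjoint open $(e+1)$-simplices with face $\sigma$. These two facts prove (i) when $\dim(\sigma)=\dim(\alpha)$. Applied to a suitable triangulation of $\cl(S)$ compatible with $S$, they also prove (iii).

If $\dim(\alpha)<\dim(\sigma)$, triangulate again so that $\alpha\in\wt{\sigma'}$ for a simplex $\sigma'\subset\sigma$ of dimension $\dim(\alpha)$. As $\sigma$ is a manifold without boundary of larger dimension, $\sigma'$ is not free. So (a), (b) and (c) all fail, and (i) is proved.

(ii) Let $\beta\in\wt N$ be a generization of $\alpha$ of dimension $\dim(\alpha)+1$. A minimal prime contained in $\gtp_\beta$ is contained in $\gtp_{\alpha'}$, so $\beta$ and $\alpha'$ are comparable. By dimension, $\alpha'\sps\beta$. The specializations of $\alpha'$ form a chain, so $\beta$ is unique and (b) holds.
\end{proof}

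By Lemma \ref{thin}(i), the thin points of $N$ itself are its tips. They are vertices of any triangulation, so there are finitely many. Likewise, a path germ is thin in the sense of the Introduction if and only if the point of $\wt N$ that it defines is thin.

\section{Proof of Theorem \ref{main}}\label{s4}

Throughout this section we fix $a\in A^n$ and $g\in B^n$ with $\ip{\varphi(a),g}=0$. For each prime $\gtp$ of $A$ consider the linear subspace
$$
W(\gtp):=\{\xi\in k(\gtp)^n:\ \ip{\xi,g(\gtq)}=0\text{ for each prime $\gtq$ of $B$ over $\gtp$}\},
$$
which contains $a(\gtp)$. The aim is to insert a closed linear family between $a$ and $W$.

\subsection{Arbitrary real closed rings}
Flatness is stable under base change and implies going-down, so (i) $\Longrightarrow$ (ii). Assume (ii).

Given $c\in A^s$ and a $\Q$-semialgebraic set $Z\subset\R^s\times\R^n$, let $Z[\gtp]\subset k(\gtp)^n$ be the fiber of $Z(k(\gtp))$ over $c(\gtp)$. When we append entries to $c$ we tacitly pull $Z$ back, which does not change $Z[\gtp]$.

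\medskip
\noindent{\bf Step 1.} We claim: \emph{let $L$ be a $\Q$-semialgebraic linear family over $\R^s$ with $L[\gtp]\subset W(\gtp)$ for all $\gtp$. After enlarging $c$, there is a closed $\Q$-semialgebraic set $Z$ with $L[\gtp]\subset Z[\gtp]\subset W(\gtp)$ for all $\gtp$.}

Write $\x:=(\x_1,\ldots,\x_n)$ and $G:=\ip{\x,g}\in B[\x]$. In the real spectrum of $A[\x]$ consider the constructible set
$$
\Lambda:=\{\theta:\ (c(\theta),\x(\theta))\in L(k(\theta))\},
$$
and put $J:=\bigcap_{\theta\in\Lambda}\supp(\theta)$. Let us show that $G$ belongs to each prime $\gtQ$ of $B[\x]$ containing $JB[\x]$.

Let $\gtP\supset J$ be the contraction of $\gtQ$. The constructible sets $\{\theta\in\Lambda:F(\theta)\neq0\}$ with $F\in A[\x]\setminus\gtP$ are non-empty and form a family stable under finite intersections. So there is $\theta\in\Lambda$ with $\supp(\theta)\subset\gtP$. By (ii) there is a prime $\gtQ'\subset\gtQ$ over $\supp(\theta)$. Put $\gtq':=\gtQ'\cap B$ and $\gtp':=\varphi^{-1}(\gtq')$.

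As $k(\gtp')\subset k(\theta)$ is an extension of real closed fields, the fiber of $L(k(\theta))$ over $c(\theta)$ is $L[\gtp']\otimes k(\theta)$. Thus the class of $\x$ modulo $\supp(\theta)$ satisfies the linear equations of $L[\gtp']$, and so does its class modulo $\gtQ'$. The vector $g(\gtq')$ is orthogonal to $L[\gtp']\subset W(\gtp')$. Therefore $G\in\gtQ'\subset\gtQ$.

It follows that a power of $G$ lies in $(F_1,\ldots,F_t)B[\x]$ for some $F_i\in J$. Append the coefficients of the $F_i$ to $c$. Let $Z$ be the algebraic set defined by $F_1=\cdots=F_t=0$, with these coefficients regarded as variables. A vector of $L[\gtp]$ defines a point of $\Lambda$, so it lies in $Z[\gtp]$. If $\xi\in Z[\gtp]$ and $\gtq$ lies over $\gtp$, then the homomorphism $B[\x]\to k(\gtq)$ with $\x\mapsto\xi$ kills each $F_i$, hence also $G$. So $\xi\in W(\gtp)$, as claimed.

\medskip
\noindent{\bf Step 2.} We prove: \emph{$g\in\Rel(a)B$.}

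Start with $c:=a$ and the family $L_0$ whose fiber over $y\in\R^n$ is $\R y$. For $k=1,\ldots,2n+1$, let $Z_k$ be obtained from $L_{k-1}$ by Step 1, and let $L_k$ be the family of linear spans of the fibers of $Z_k$. As $W(\gtp)$ is a linear subspace, $L_k[\gtp]\subset W(\gtp)$, so the process can be continued.

The inclusions $(L_{k-1})_y\subset(Z_k)_y$ for $1\leq k\leq2n+1$ form a $\Q$-semialgebraic condition on $y$, which each $c(\gtp)$ satisfies. By Lemma \ref{stage} we may enlarge $c$ so that they hold on a closed $\Q$-semialgebraic set $Y$ with $c\in Y(A)$. Let $E$ be the restriction of $L_0$ to $Y$. Each $Z_k$ is closed, so $E^k\subset L_k$ by induction. Hence
$$
a(\gtp)\in E^{2n+1}[\gtp]\subset W(\gtp)\quad\text{for all }\gtp.
$$
By Lemmas \ref{glaeser} and \ref{extend}(ii) there is a $\Q$-semialgebraic matrix $v$ on $Y$ with $\im v(y)=(E^{2n+1}_y)^\perp$. By the displayed relations, the columns of $v(c)$ belong to $\Rel(a)$ and $g(\gtq)\in\im\varphi(v(c))(\gtq)$ for each $\gtq$. Proposition \ref{point} gives $g\in\Rel(a)B$. Thus (ii) $\Longrightarrow$ (i).

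\subsection{Rings of semialgebraic functions}
Let $A=\Ss^\diamond(N)$, where we may assume that $N$ is bounded. The implication (i) $\Longrightarrow$ (iv) is the case $n=1$ of the equational criterion.

\medskip
(iv) $\Longrightarrow$ (iii). Let $\gtq$ be a prime of $B$ and let $\gtp'\subset\varphi^{-1}(\gtq)$ be a minimal prime. If $f\notin\gtp'$, then $\Ann_B(\varphi(f))=\Ann_A(f)B\subset\gtp'B\subset\gtq$. So the multiplicative set $\varphi(A\setminus\gtp')\cdot(B\setminus\gtq)$ does not contain $0$. A prime disjoint from it is contained in $\gtq$ and lies over $\gtp'$. By Lemma \ref{convex} this proves going-down.

\medskip
(iii) $\Longrightarrow$ (i). Let $E$ be the linear family over $N$ with fibers $\R a(y)$. For $\alpha\in\wt N$, let $E^k_\alpha\subset k(\alpha)^n$ be the fiber of $E^k(k(\alpha))$ over $y(\alpha)$.

\medskip
\noindent{\bf Step 3.} We claim: \emph{$E^k_\alpha\subset W(\gtp_\alpha)$ for all $k\geq0$ and $\alpha\in\wt N$.}

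This is clear for $k=0$. Assume it for $k$ and put $K:=k(\alpha)$. The space $E^{k+1}_\alpha$ is spanned by the vectors $\xi\in K^n$ such that $(y(\alpha),\xi)$ lies in the closure of $E^k(K)$. We have to show that such a vector lies in $W(\gtp_\alpha)$. After clearing denominators we may assume $\xi=u(\alpha)$ with $u\in A^n$.

By curve selection over $K$ there is a semialgebraic path $(z(t),\zeta(t))$ in $E^k(K)$ that tends to $(y(\alpha),\xi)$ as $t\to0^+$. Let $F$ be the real closed field of germs at $0^+$ of semialgebraic functions over $K$, that is, the field of algebraic Puiseux series over $K$. Let $\gtm\subset F$ be the set of germs with limit $0$. The point $z(t)\in N(F)$ defines $\alpha'\in\wt N$ and an embedding $k(\alpha')\subset F$. For each $f\in A$ the germ $f(\alpha')=f(z(t))$ has limit $f(\alpha)$. In particular $\gtp_{\alpha'}\subset\gtp_\alpha$.

Let $d\in k(\alpha')$ be the distance from $u(\alpha')$ to $E^k_{\alpha'}$. Then $d\leq\|u(z(t))-\zeta(t)\|$, so $d\in\gtm$. Let us check:
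$$
d\leq e(\alpha')\quad\text{for some }e\in\gtp_\alpha.
$$
If $\alpha'=\alpha$, each non-zero element of $k(\alpha')$ has a non-zero limit. Then $d=0$ and we take $e:=0$. Otherwise pick $e_0\in\gtp_\alpha\setminus\gtp_{\alpha'}$. Comparing orders of Puiseux series shows that $e:=|e_0|^{1/j}$ works for large $j$.

Now let $\gtq$ lie over $\gtp_\alpha$. By (iii) there is $\gtq'\subset\gtq$ over $\gtp_{\alpha'}$. By the induction hypothesis $g(\gtq')$ is orthogonal to $E^k_{\alpha'}$, so
$$
|\ip{\varphi(u),g}|\leq\varphi(e)\|g\|
$$
holds at $\gtq'$. By Lemma \ref{convex}(i) it holds at $\gtq$, where the right-hand side vanishes. Thus $\ip{\xi,g(\gtq)}=0$, as claimed.

\medskip
\noindent{\bf Step 4.} We prove: \emph{$g\in\Rel(a)B$.}

Let $\Pi$ and $N_r$ be the projections and the closed sets attached to the closed family $E^{2n+1}$ as in Lemma \ref{extend}. Let $\gtq$ be any prime of $B$ and put $\gtp:=\varphi^{-1}(\gtq)$. Let $\gtp_\alpha$ be the largest geometric prime contained in $\gtp$, and choose $r$ with $\alpha\in\wt{N_r}\setminus\wt{N_{r-1}}$.

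By Lemma \ref{primes}(i) there is $f\in I(N_{r-1})\setminus\gtp$. Replacing it by $f/(1+f^2)$, we may assume that it is bounded. Lemma \ref{extend}(i) provides a matrix $v$ with columns in $\Rel(a)$ and $v(\alpha)=f(\alpha)\Pi(\alpha)$.

By (iii) there is $\gtq'\subset\gtq$ over $\gtp_\alpha$. By Step 3, $\Pi(\alpha)g(\gtq')=g(\gtq')$. Hence $\varphi(v)g=\varphi(f)g$ modulo $\gtq'$, and so modulo $\gtq$. As $\varphi(f)\notin\gtq$, we obtain $g(\gtq)\in\im\varphi(v)(\gtq)$. Proposition \ref{point} completes the proof.\qed

\section{Proof of Theorem \ref{geom}}\label{s5}

Put $A:=\Ss^\diamond(N)$, $B:=\Ss^\diamond(M)$, $\varphi:=\varphi_\pi^\diamond$ and $H:=\ol M\setminus M$. Let $\Hh^*:=\wt H$, and let $\Hh$ be the set of points of $\wt H$ that have a specialization in $\wt M$. We use $\pi$ and $\ol\pi$ also for the induced maps of real spectra, so $\varphi^{-1}(\gtp_\beta)=\gtp_{\pi(\beta)}$ for $\beta\in\wt M$. It follows directly from the definition that $\pi$ is nearly open if and only if
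\begin{equation}\label{nearly}
\pi^{-1}(\cl_N(V))=\cl_M(\pi^{-1}(V))\quad\text{for each open semialgebraic }V\subset N.
\end{equation}
By Theorem \ref{main} we only have to decide when $\varphi$ satisfies going-down.

\begin{prop}[Going-down]\label{gd}
The homomorphism $\varphi$ satisfies going-down if and only if $\pi$ is nearly open and $\ol\pi(\eta)$ is thin for each $\eta\in\Hh^\diamond$.
\end{prop}
\begin{proof}
{\bf Step 1.} \emph{Going-down implies that $\pi$ is nearly open.}

Let $V\subset N$ be open and semialgebraic, let $\pi(x)\in\cl_N(V)$, and let $U$ be an open semialgebraic neighborhood of $x$. Choose $f\in A$ and $h\in B$ with $Z(f)=N\setminus V$ and $Z(h)=M\setminus U$. The point $\pi(x)$ has a generization $\alpha\in\wt V$, and there is a prime $\gtq'\subset\gtp_x$ over $\gtp_\alpha$. Then $(f\circ\pi)h\notin\gtq'$. So this function is not zero, and $U$ meets $\pi^{-1}(V)$. This proves \eqref{nearly}.

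\medskip
\noindent{\bf Step 2.} \emph{Going-down implies that $\alpha:=\ol\pi(\eta)$ is thin for each $\eta\in\Hh^\diamond$.}

We may assume that $\alpha$ has a proper generization in $\wt N$. Choose a closed semialgebraic subset of $N$ whose tilde contains $\alpha$ but not this generization, and let $C$ be its boundary in $N$. Then $C$ is nowhere dense and $\alpha\in\wt C$. By \eqref{nearly} the set $S:=M\setminus\pi^{-1}(C)$ is dense in $M$, hence in $\ol M$. By Lemma \ref{thin}(iii) there is $\beta\in\wt S$ with $\beta\sps\eta$ and $\dim(\beta)=\dim(\eta)+1$. Note that $\pi(\beta)$ is a proper generization of $\alpha$.

There is a prime $\gtq_0\supset\gtp_\beta$ of $B$ with $\eta\sps\core(\gtq_0)$. In the $\Ss$-case take the geometric prime of a specialization of $\eta$ in $\wt M$. In the $\Ss^*$-case take the kernel of the homomorphism $B\to\R$ that sends $h$ to the real number infinitely close to $h(\beta)$. Its core is a real point, so it is the last member of the chain of specializations of $\beta$.

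Let $X$ be the closure of $M$ in its ambient Euclidean space, which is compact. By Lemma \ref{primes}(ii) all primes of $\Ss(X)$ are geometric. Applying Lemma \ref{convex}(ii) to the restriction $\Ss(X)\to B$ and to $\gtp_\beta\subset\gtq_0$, we obtain a prime $\gtq\supset\gtp_\beta$ of $B$ with core $\eta$.

Let $\gtp_{\beta_1}$ be the largest geometric prime contained in $\gtq$. Then $\beta\sps\beta_1\sps\eta$ and $\beta_1\neq\eta$, so $\beta_1=\beta$ by dimension. The prime $\varphi^{-1}(\gtq)$ has core $\alpha$, so it equals $\gtp_\alpha$ by Lemma \ref{primes}(iii).

By going-down, each minimal prime $\gtp'\subset\gtp_\alpha$ is the contraction of a prime contained in $\gtq$, which we may take minimal. This prime is geometric, so it is contained in $\gtp_\beta$. Hence $\gtp'\subset\gtp_{\pi(\beta)}$. By Lemma \ref{thin}(ii), $\alpha$ is thin.

\medskip
\noindent{\bf Step 3.} \emph{Let $\pi$ be nearly open, let $\beta\in\wt M$ and let $\gtp_{\alpha'}\subset\gtp_{\pi(\beta)}$ be a minimal prime. Then $\beta$ has a generization $\beta'\in\wt M$ with $\pi(\beta')=\alpha'$.}

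Let $T\subset N$ be semialgebraic with $\alpha'\in\wt T$. As $\alpha'$ has no proper generization in $\wt N$, it lies in the tilde of $\Int_N(T)$. By \eqref{nearly}, $\beta$ lies in the closure of $\pi^{-1}(\wt T)$. So all the sets $\wt U\cap\pi^{-1}(\wt T)$, with $T$ as above and $U\subset M$ open semialgebraic with $\beta\in\wt U$, are non-empty. They form a family stable under finite intersections, and any common point $\beta'$ works.

\medskip
\noindent{\bf Step 4.} \emph{The two conditions imply going-down.}

Let $\gtq$ be a prime of $B$, put $\gtp:=\varphi^{-1}(\gtq)$, and let $\gtp_{\alpha'}\subset\gtp$ be a minimal prime. Let $\gtp_\beta\subset\gtq$ and $\gtp_\alpha\subset\gtp$ be the largest geometric primes. Both $\alpha'$ and $\pi(\beta)$ are generizations of $\alpha$. By Step 3 and Lemma \ref{convex} it suffices to show that $\alpha'\sps\pi(\beta)$. This is clear if $\pi(\beta)=\alpha$, so assume $\pi(\beta)\neq\alpha$.

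By Lemma \ref{convex}(ii) there is a prime $\gtq_1$ over $\gtp_\alpha$ with $\gtp_\beta\subsetneq\gtq_1\subset\gtq$. Its core $\eta$ is a specialization of $\beta$ lying over $\alpha\in\wt N$, so it belongs to the tilde of $\ol M$. As $\gtq_1$ is not geometric, $\eta\in\wt H$ by Lemma \ref{primes}(iii). In the $\Ss$-case, $\gtq_1$ is contained in a geometric prime by Lemma \ref{primes}(ii), so $\eta$ has a specialization in $\wt M$. In both cases $\eta\in\Hh^\diamond$, and therefore $\alpha$ is thin.

The prime $\gtp_\alpha$ is not minimal, so $\alpha'$ and $\pi(\beta)$ are both proper generizations of $\alpha$. Hence $\alpha'=\pi(\beta)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{geom}}]
(ii) The germ of a path $\gamma$ as in the statement defines a point of $\Hh$. So the conditions are necessary by Proposition \ref{gd}. Conversely, suppose that $\alpha:=\ol\pi(\eta)$ is not thin for some $\eta\in\Hh$. Triangulate $N$ so that $\alpha\in\wt\sigma$ with $\dim(\sigma)=\dim(\alpha)$. By Lemma \ref{thin}(i), $\sigma$ is not free and no point of $\wt\sigma$ is thin. As $\eta$ has a specialization in $\wt M$, the closure of $H\cap\ol\pi^{-1}(\sigma)$ meets $M$. Curve selection gives a path $\gamma$ with $\gamma(0)\in M$ and $\gamma((0,1])\subset H\cap\ol\pi^{-1}(\sigma)$. Then $\ol\pi\circ\gamma$ is not thin.

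(i) The map $\pi$ is proper on a subset of $M$ if and only if that subset is closed in $\ol M$. So $\pi$ is locally proper if and only if $M$ is open in $\ol M$. By curve selection, this happens if and only if there are no paths as in (ii). It remains to check that a nearly open, locally proper map is open. Each neighborhood $U$ of a point $x\in M$ contains a neighborhood $K$ on which $\pi$ is proper. Then $\pi(U)\supset\pi(K)=\cl_N(\pi(K))$, and the latter is a neighborhood of $\pi(x)$.

(iii) There are finitely many tips, so all points of $\ol\pi(\wt H)$ are thin if and only if $\ol\pi(H)$ consists of tips. This means that $\pi$ is proper over the complement $N_0$ of the set of tips. In that case a nearly open map $\pi$ is open at the points over $N_0$, as in (i). It is also open at the points over a tip $y$, because a semialgebraic set that contains $y$ and is dense near $y$ is a neighborhood of $y$.

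Under the hypotheses of the last assertion $N$ has no thin path germs. That assertion therefore follows from (ii), (iii) and the proof of (i).
\end{proof}

\section{Proofs of Theorems \ref{cont} and \ref{syz}}\label{s6}

\begin{proof}[Proof of Theorem {\rm\ref{cont}}]
Assume that $\pi$ is open. Let $a\in\Cc(Y)^n$ and $g\in\Cc(X)^n$ satisfy $\ip{a\circ\pi,g}=0$. The space $X$ carries a strictly positive continuous function that vanishes at infinity. So, after multiplying by a unit, we may assume that $g$ vanishes at infinity. Put
$$
m(y,\xi):=\max\big(\{0\}\cup\{\ip{\xi,g(x)}^2:\ \pi(x)=y\}\big).
$$
Fix $\xi\in\R^n$. For $t\geq0$ the set $\{y:m(y,\xi)>t\}$ is the image of an open set. For $t>0$ the set $\{y:m(y,\xi)\geq t\}$ is the image of a compact set. Hence $m$ is continuous in $y$. As $g$ is bounded, this continuity is uniform for $\xi$ in the unit sphere.

Let ${\mathcal Q}_y$ be the non-empty closed convex set of symmetric matrices $Q$ such that $\ip{Q\xi,\xi}\geq m(y,\xi)$ for all $\xi$. Let $P(y)$ be its unique element of least Euclidean norm. We claim: \emph{$P$ is continuous and $Pa=0$}.

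Given $\delta>0$, for $z$ near $y$ we have $P(y)+\delta I\in{\mathcal Q}_z$ and $P(z)+\delta I\in{\mathcal Q}_y$. So the latter matrix has norm at most $\|P(y)\|+2\delta\sqrt n$. Continuity follows because $\|Q-P(y)\|^2\leq\|Q\|^2-\|P(y)\|^2$ for each $Q\in{\mathcal Q}_y$. Next, let $\Pi$ be the orthogonal projection onto $a(y)^\perp$. We have $m(y,\Pi\xi)=m(y,\xi)$, so $\Pi P(y)\Pi\in{\mathcal Q}_y$. Its norm is at most $\|P(y)\|$, so it equals $P(y)$. This proves the claim.

The matrix $P\circ\pi-gg^t$ is positive semidefinite, so it is the square of a continuous symmetric matrix $R$. The identity $P\circ\pi=gg^t+R^2$ shows that, over each residue field of $\Cc(X)$, the vector $g$ is orthogonal to the kernel of $P\circ\pi$. So it lies in the image of this symmetric matrix. By Proposition \ref{point}, $g\in\Rel(a)\Cc(X)$, and flatness follows.

Conversely, assume flatness and let $Y$ be a metric space. Let $K$ be a compact neighborhood of $x\in X$. Choose $g\in\Cc(X)$ supported in $K$ with $g(x)=1$, and put $f:=\dist(\cdot,\pi(K))$. Then $(f\circ\pi)g=0$, so $g\in\Ann(f)\Cc(X)$. Hence some member of $\Ann(f)$ does not vanish at $\pi(x)$. Thus $Z(f)=\pi(K)$ is a neighborhood of $\pi(x)$, as required.
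\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{syz}}]
Let $a:A^n\to A^p$ be a matrix and let $K$ be its kernel.

(i) Let $v$ be an $n\times r$ matrix with columns in $K$, and put $P:=vv^t$. By Lemma \ref{null} applied to each column, $v=P^{2\veps}h$ for some $\veps>0$ and some matrix $h$. Put $u:=P^\veps$ and $w:=P^\veps h$. Then $v=uw$, the columns of $u$ lie in $K$, and $v$ and $w$ have the same kernel over each residue field. So for each reduced $A$-algebra $B$ and each $b\in B^r$,
$$
vb=0\ \Longrightarrow\ wb=0.
$$
For $B=A$ this is the equational criterion for the flatness of $K$. Hence $\coker(a)$ has flat dimension $\leq2$. In terms of columns we have $\sum_jv_j\otimes b_j=\sum_iu_i\otimes(wb)_i$ in $K\otimes_AB$. So the implication also shows that $K\otimes_AB\to B^n$ is injective, that is, $\operatorname{Tor}_2^A(\coker(a),B)=0$. Each module is a filtered colimit of finitely presented ones, and (i) follows.

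(ii) Let $E$ be the linear family of row spaces of $a$ over $N$. A continuous map orthogonal to $E$ is orthogonal to all its refinements. So $K$ consists of the $g\in A^n$ that are everywhere orthogonal to $E^{2n+1}$. Apply Lemma \ref{extend}(ii) to this closed family, and put $P:=vv^t$ for the resulting matrix $v$. All primes of $A$ are geometric, so Lemma \ref{null} gives $K=\bigcup_jP_jA^n$, where $P_j:=P^{1/2^j}$.

We have $P_j=P_{j+1}^2$ and $\ker(P_j)=\ker(P_{j+1})$. Thus $K$ is the colimit of the sequence
$$
A^n\xrightarrow{\ P_1\ }A^n\xrightarrow{\ P_2\ }A^n\longrightarrow\cdots.
$$
A colimit of a sequence of free modules has projective dimension $\leq1$. So $\coker(a)$ has projective dimension $\leq3$.

Finally, let $d:=\dim(N)\geq1$. Choose an open semialgebraic chart $\R^d\hookrightarrow N$ with origin $y$, and $f\in A$ whose non-vanishing set is an open half of the unit ball of the chart. In the local ring $A_y$ the ideal $I:=\Ann(f)A_y$ is non-zero and proper, and $I=I^2$ because we can take cube roots. So $fA_y\cong A_y/I$ is not flat, and $I$ is not free, hence not projective. Consequently $A/fA$ has flat dimension $2$ and projective dimension $3$, as required.
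\end{proof}

\appendix
\section{Examples}

\begin{example}\label{e:finite}
Without local properness both implications of Theorem \ref{geom}(i) fail, even for maps with finite fibers.

(i) Let $M:=\{w=0\}\cup\{v>0,\ w=\sqrt{u^2+v^2}\}\subset\R^3$ and let $\pi:M\to\R^2$ be the projection $(u,v,w)\mapsto(u,v)$. It is open and its fibers have at most two points. The function $f:=\max\{-v,0\}$ satisfies $(f\circ\pi)w=0$. If $\varphi_\pi$ were flat, then $w=\sum_i(f_i\circ\pi)h_i$ with each $f_i$ vanishing on $\{v\leq0\}$. The $h_i$ are bounded near the origin. Fixing a small $u\neq0$ and letting $v\to0^+$ on the upper sheet, we get $|u|=0$, which is a contradiction.

(ii) The inclusion of $\{v>0\}\cup\{(0,0)\}$ in the half-plane $\{v\geq0\}$ is not open. It is nearly open, and the paths of Theorem \ref{geom}(ii) run along the boundary of the half-plane. So $\varphi_\pi$ is flat.
\end{example}

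\begin{example}
Let $F$ be a semialgebraic set and let $\pi:\R\times F\to\R$ be the projection. The line has no tips. By Theorem \ref{geom}, $\varphi_\pi$ is flat if and only if $F$ is locally compact, and $\varphi_\pi^*$ is flat if and only if $F$ is compact.
\end{example}

\begin{example}\label{e:gd}
The variables in Theorem \ref{main}(ii) cannot be dropped. Let $B$ be the valuation ring of real Puiseux series in $t$ of non-negative order, and let $\gtm$ be its maximal ideal. Let $A\subset B$ consist of the series whose constant term is algebraic over $\Q$. Both rings are real closed and both have $(0)$ and $\gtm$ as their only primes, so $A\to B$ satisfies going-down.

Let $s\in\R$ be transcendental and put $a:=(st,-t)\in A^2$. Then $\Rel(a)=\{(u,su):u\in\gtm\}$. So the solution $(1,s)\in B^2$ does not lie in $\Rel(a)B$, and $A\to B$ is not flat.
\end{example}

\begin{example}
Let $N$ be a compact semialgebraic set, and let $B$ be the ring of real functions on $N$ that are H\"older continuous for some exponent. Semialgebraic functions are H\"older on compact sets, so $B$ is real closed and contains $\Ss(N)$. We claim: \emph{$B$ is faithfully flat over $\Ss(N)$}.

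Let $fg=0$ with $0\neq f\in\Ss(N)$ and $g\in B$. The function $e:=\dist(\cdot,N\setminus Z(f))$ belongs to $\Ann_{\Ss(N)}(f)$, and $|g|^k\leq Ce$ for some positive integers $k$ and $C$. By Lemma \ref{null}, $g\in e^\veps B$ for some rational $\veps>0$. So condition (iv) of Theorem \ref{main} holds. Flatness is faithful because the maximal ideals of $\Ss(N)$ are given by the points of $N$.

In particular, each H\"older solution of a homogeneous linear system with coefficients in $\Ss(N)$ is a combination, with H\"older coefficients, of semialgebraic solutions.
\end{example}

\end{document}
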